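\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\En}{\mathcal E_n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Sup-norm rates and a zero--one law for credible bands\\ in Mat\'ern Gaussian process regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Gaussian process regression with the ordinary Mat\'ern kernel of any smoothness $\nu>0$ on a bounded Lipschitz domain in $\R^d$. The design density is only assumed to be bounded above and below, and nothing is assumed about eigenfunctions. Put $\alpha=\nu+d/2$. For a suitable prior scale, the posterior contracts in supremum norm at the exact minimax rate over the full H\"older ball of order $\beta$. This holds in the interior for $\beta<2\alpha$, up to a $C^1$ boundary for $\beta<\alpha$, and on every planar Lipschitz domain, corners included, for $\beta<\nu+1/2$. Examples show that none of the three thresholds can be raised in general. For a wider class of kernels we prove a zero--one law for simultaneous credible bands. Outside a narrow critical window, the sign of an explicit functional of the bias and variances decides whether the coverage tends to one or to zero. In particular, the coverage of undersmoothed bands tends to one, and not to a limit below one as was previously asserted. Mat\'ern credible bands of minimax width are honest over H\"older balls without any inflation.
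\end{abstract}

\section{Introduction and preliminaries}

Consider the regression model
\[
Y_i=f^*(X_i)+\varepsilon_i,\qquad \varepsilon_i\sim N(0,\sigma^2),\qquad i=1,\dots,n,
\]
with covariates in a domain $\Omega\subset\R^d$. A Gaussian process (GP) prior on the regression function gives an estimate and a credible band around it. The Mat\'ern prior is a standard choice, especially for spatial data. Two questions about it are basic: is the estimate uniformly as accurate as possible, and does the band contain $f^*$?

Contraction rates for Mat\'ern priors are well understood in $L^2$-type losses \cite{vdVvZ08,vdVvZ11,FB}. Optimal sup-norm rates are known for priors built on a localized basis \cite{Cas,YG}, and uniform error bounds for univariate smoothing splines are given in \cite{EL}. Yang, Bhattacharya and Pati \cite{YBP} obtained optimal sup-norm rates for GP priors in dimension one. They assume a uniform design and uniformly bounded, Lipschitz eigenfunctions, and their H\"older-type class is an $\ell^1$ ball of eigencoefficients. Liu and Li \cite{LL} treat derivatives under similar assumptions, and note that the eigenfunctions of the classical Mat\'ern kernel are not the Fourier basis. Sup-norm bounds for kernel methods under Hilbert-space source conditions \cite{FS} lose a power of $n$ on H\"older balls.

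The closest result is that of Hou and Li \cite{HL}, who study kernel ridge regression (KRR) over full H\"older balls. They obtain the exact sup-norm rate for a kernel that is diagonal in a wavelet basis, and the rate up to logarithms for the Gaussian kernel. They also show that equivalence of the RKHS to a Sobolev space does not imply the optimal bias bound, although the population bias of the periodic Bessel kernel is optimal. To our knowledge, the case of the Mat\'ern kernel on a bounded domain has remained open.

Nonparametric credible sets need not have their nominal coverage \cite{Cox,Fre,KVV}. Conservativeness of Bayesian spline bands was observed in \cite{KKC}. Coverage results for bands are available for B-spline priors after inflation \cite{YG}, and for the Brownian motion prior on a grid \cite{SV}. Frequentist bands for kernel gradient flow are studied in \cite{CCL}. The main general result for GP regression is \cite[Theorem 3.5]{YBP}. That paper concludes that the coverage of an undersmoothed band converges to a number strictly between the nominal level and one.

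This article has two main results. The first (Theorems \ref{thm:bias} and \ref{thm:rate}) is the exact sup-norm risk of the Mat\'ern posterior over H\"older balls, for all small bandwidths down to the order $(\log n/n)^{1/d}$. It covers the usual choice $\nu=\beta$ on the unit interval, on the unit square, and on every $C^1$ domain in every dimension. One might expect the result to hold on the square for all $\beta<\alpha$. Theorem \ref{thm:sharp} shows that this is false. The second (Theorem \ref{thm:band}) is a zero--one law for the coverage of credible bands at an arbitrary truth. It applies to all Sobolev-type kernels in all dimensions, and to the kernels of \cite{YBP}. It corrects both the limit and the bias threshold stated there.

As in \cite{YBP}, we describe the posterior through an equivalent kernel. We work with its empirical version, so that the stochastic terms are exactly Gaussian given the design. The main difficulty is the bias. It solves an equation of real order $2\alpha$ on all of $\R^d$, with no data outside $\Omega$ to damp the solution. We control it by a blow-up and Liouville argument in the style of Ros-Oton and Serra \cite{RS}, combined with the translation method of Savar\'e \cite{Sav}. Boundary saturation is classical for splines \cite{RR,Joh}, and the corner functions in our counterexample are those of Williams \cite{Wil}.

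Some cases remain open. Near edges and corners in dimension three we lose a factor $n^\epsilon$, for any $\epsilon>0$, and in higher dimensions we lose more. We do not treat the endpoint values of $\beta$, or a data-driven prior scale.

\subsection{Notation}

Throughout, $\Omega\subset\R^d$ is a bounded Lipschitz domain, $T\subset\overline\Omega$ is a compact set of positive measure, and $\|g\|_T=\sup_T|g|$. We write $\langle y\rangle=(1+|y|^2)^{1/2}$, and $\ip\cdot\cdot$ for the pairing that extends the $L^2(\R^d)$ inner product. The space $H^t=H^t(\R^d)$ has norm $\|(1-\Delta)^{t/2}w\|_{L^2}$, and $\|w\|_{\dot H^t}=\|(-\Delta)^{t/2}w\|_{L^2}$. The H\"older ball $\mathcal C^\beta(B)$ consists of the restrictions to $\overline\Omega$ of functions with $B^\beta_{\infty,\infty}(\R^d)$ norm at most $B$. For integer $\beta$ this is the larger Zygmund class.

Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the kernel, $\Omega$, $T$, $\beta$, the bounds on the design density and the credibility level. They do not depend on $n,h,\sigma,B,f^*$ or the design points.

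\subsection{The Mat\'ern RKHS}

Let $\alpha>d/2$, $\nu=\alpha-d/2$ and $J=(1-\Delta)^\alpha$. The Mat\'ern kernel is the fundamental solution of $J$:
\[
K(x,y)=(2\pi)^{-d}\int e^{i\xi\cdot(x-y)}(1+|\xi|^2)^{-\alpha}\,d\xi .
\]
Any other fixed length scale reduces to this one by dilating $\Omega$. The RKHS $\HH$ on $\overline\Omega$ consists of the restrictions of functions in $H^\alpha$, with the quotient norm.

We use Stein's extension operator \cite[Chapter VI]{Ste}, which is bounded from $H^t(\Omega)$ to $H^t$ for every $t\ge0$. Its dilates are extension operators for the domains $\Omega/\kappa$, with norms bounded uniformly in $0<\kappa\le1$.

\section{Framework}

\subsection{The posterior distribution}

The $X_i$ are i.i.d.\ with law $P$ and density $p$ on $\Omega$, where $0<p_-\le p\le p_+<\infty$. The errors are i.i.d.\ and independent of $\X=(X_1,\dots,X_n)$, the variance $\sigma^2$ is known, and $f^*$ is continuous on $\overline\Omega$. For a kernel $K$ with RKHS $\HH$, the prior is $\mathrm{GP}(0,\sigma^2(n\lambda)^{-1}K)$. Put
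\[
\lambda=h^{2\alpha},\qquad L=\log(1/h),\qquad \sigma_n=\sigma\,(nh^d)^{-1/2}.
\]
We always assume that $h\le h_0$ and $nh^d\ge C_0\log n$, for a small constant $h_0$ and a large constant $C_0$.

Let $P_n$ be the empirical law of the design. Let $G_x\in\HH$ represent evaluation at $x$ in the norm $\|g\|_n^2=P_ng^2+\lambda\|g\|_\HH^2$. By conjugacy the posterior is a GP with covariance $\sigma^2G_x(y)/n$. Its mean is the KRR estimator $\widehat f_n(x)=n^{-1}\sum_iG_x(X_i)Y_i$. Hence
\[
\widehat f_n-f^*=-b_n+U_n,\qquad b_n(x)=f^*(x)-P_n(G_xf^*),\qquad U_n(x)=\frac1n\sum_iG_x(X_i)\varepsilon_i .
\]
Given $\X$, the bias $b_n$ is deterministic and $U_n$ is a centered GP. The posterior and sampling variances are
\[
v_n^B(x)=\sigma^2G_x(x)/n,\qquad v_n(x)=\sigma^2P_n(G_x^2)/n .
\]

\subsection{The equivalent kernel}

The equivalent kernel $\widetilde K_h$ is the reproducing kernel for the norm $\|g\|_h^2=Pg^2+h^{2\alpha}\|g\|_\HH^2$. Our results on the stochastic terms need only the following condition.

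\paragraph{Assumption (K):} There is $\gamma\in(0,1]$ such that, for all $h\in(0,1]$ and $x,y\in\overline\Omega$,
\[
\widetilde K_h(x,x)\lesssim h^{-d},\qquad
\|\widetilde K_h(x,\cdot)-\widetilde K_h(y,\cdot)\|_h^2\lesssim h^{-d}\Big(\frac{|x-y|}h\Big)^{2\gamma},\qquad
\int_T\widetilde K_h(x,x)\,dx\gtrsim h^{-d}.
\]

\begin{lemma}\label{lem:design}
Assumption (K) holds whenever $\HH$ is norm-equivalent to $H^\alpha(\Omega)$, and in particular for the Mat\'ern kernel. It also holds, with $T=[0,1]$, under assumptions (B) and (E) of \cite{YBP}. Under (K), the event
\[
\En=\big\{|P_ng^2-Pg^2|\le\epsilon_n\|g\|_h^2\ \text{ for all }g\in\HH\big\},\qquad \epsilon_n=C\sqrt{\frac{\log n}{nh^d}}\le\frac12,
\]
has probability at least $1-n^{-10}$.
\end{lemma}

The event $\En$ does not depend on $f^*$. The conditional statements below hold for every design in $\En$, so they also cover fixed designs with this property.

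\subsection{Sup-norm bias of the Mat\'ern KRR estimator}

\begin{theorem}[Bias on H\"older balls]\label{thm:bias}
Let $K$ be the Mat\'ern kernel and let $\beta>0$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $T\subset\Omega$ and $\beta<2\alpha$;
\item[(b)] $\partial\Omega$ is $C^1$ in a neighborhood of $T\cap\partial\Omega$, and $\beta<\alpha$;
\item[(c)] $d\le2$ and $\beta<\nu+1/2$.
\end{enumerate}
Then on $\En$,
\[
\sup_{f^*\in\mathcal C^\beta(B)}\|b_n\|_T\asymp Bh^\beta .
\]
If $d\ge3$ and $\beta\le\alpha-1$, then for arbitrary $T$ and every $\epsilon>0$ the left side is at most $C_\epsilon Bh^{\beta-(d-3)/2-\epsilon}$.
\end{theorem}

The matched choice $\beta=\nu$ lies strictly inside each of the three ranges. The change at $d=3$ parallels the maximum principle for polyharmonic functions on Lipschitz domains, which holds only for $d\le3$ \cite{PV}. We do not know whether the loss in the last assertion is necessary. The three ranges, however, cannot be extended in general.

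\begin{theorem}[Saturation]\label{thm:sharp}
Let $K$ be the Mat\'ern kernel. In each case below there are a Schwartz function $f^*$ and $c>0$ such that $\|b_n\|_T\ge ch^{\beta_*}$ on $\En$ for all small $h$.
\begin{enumerate}
\item[(a)] $T$ has nonempty interior, and $\beta_*=2\alpha$.
\item[(b)] $T=\overline\Omega=[0,1]$, and $\beta_*=\alpha$.
\item[(c)] $d=\alpha=2$, $T=\overline\Omega$ is a convex polygon with a corner of interior angle $2\pi-\omega$, and $\beta_*=1+z$. Here $z$ is the smallest root in $(1/2,1)$ of $\sin(z\omega)+z\sin\omega=0$.
\end{enumerate}
\end{theorem}

In (c) we have $\nu=1$, and $\beta_*\to3/2=\nu+1/2$ as the corner becomes thinner. On the unit square $\beta_*\approx1.544$. So on the square the optimal bias bound holds for $\beta<1.5$ and fails for $\beta\ge1.55$, although it holds on a disc for all $\beta<2$.

\section{Large-sample behavior of the posterior}

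\subsection{Sup-norm contraction rate}

Let $f$ denote a draw from the posterior. Probabilities and expectations given $\X$ refer jointly to the errors and to $f$.

\begin{theorem}[Exact sup-norm risk]\label{thm:rate}
Under (K), on $\En$,
\[
\E\big[\|f-f^*\|_T\mid\X\big]\asymp\|b_n\|_T+\sigma_n\sqrt L,\qquad
\PP\big[\|f-f^*\|_T>\|b_n\|_T+C\sigma_n\sqrt L\mid\X\big]\le h .
\]
In cases (a)--(c) of Theorem \ref{thm:bias}, it follows that
\[
\sup_{f^*\in\mathcal C^\beta(B)}\E\big[\|f-f^*\|_T\mid\X\big]\asymp Bh^\beta+\sigma\sqrt{\frac{\log(1/h)}{nh^d}} .
\]
\end{theorem}

With $h\asymp(\log n/n)^{1/(2\beta+d)}$ the posterior therefore contracts at the rate $(\log n/n)^{\beta/(2\beta+d)}$. This is the minimax rate when $T$ has nonempty interior \cite{Sto}. The unscaled prior $\mathrm{GP}(0,K)$ corresponds to $\lambda=\sigma^2/n$, and for $\beta=\nu$ its rate is exactly $n^{-\nu/(2\nu+d)}\sqrt{\log n}$. In the situations of Theorem \ref{thm:sharp}, no $h$ in our range attains the minimax rate when $\beta>\beta_*$.

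\subsection{Coverage of pointwise credible intervals}

Fix a level $q\in(0,1)$, let $\Phi$ be the standard normal distribution function, and put $z_q=\Phi^{-1}((1+q)/2)$. The credible interval at $x$ is $\widehat f_n(x)\pm z_q\sqrt{v_n^B(x)}$. Let $c_\alpha=(2\pi)^{-d}\int(1+|\xi|^{2\alpha})^{-1}d\xi$.

\begin{theorem}[Pointwise coverage]\label{thm:point}
Let $K$ be the Mat\'ern kernel, let $p$ be continuous on $\Omega$, and suppose $h\to0$ and $nh^d/\log n\to\infty$. Uniformly over designs in $\En$ and over $x$ in compact subsets of $\Omega$,
\[
v_n^B(x)/\sigma_n^2\to c_\alpha\,p(x)^{-\nu/\alpha},\qquad v_n(x)/v_n^B(x)\to\nu/\alpha .
\]
If $b_n(x)=o(\sigma_n)$, the coverage of the interval tends to $2\Phi(z_q\sqrt{\alpha/\nu})-1$.
\end{theorem}

The limit does not depend on the design density. For $d=1$, $\alpha=2$ and $q=0.95$ it is the value $0.976$ found in \cite{YBP}. Bands behave differently.

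\subsection{Coverage of simultaneous credible bands}

Let $\mathrm{CB}_n=\{g:\|g-\widehat f_n\|_T\le r_n\}$, with $r_n$ chosen so that the posterior mass is $q$. For functions $b$ and $v\ge0$ on $T$, define
\[
M(b,v)=\sup_S\,\min_{x\in S}\Big\{|b(x)|+\sqrt{2v(x)\log|S|}\Big\},
\]
where $S$ ranges over the nonempty $h$-separated subsets of $T$. This quantity weighs the size of the bias against the number of places where it occurs. Clearly
\begin{equation}\label{eq:M}
\|b\|_T\le M(b,v)\le\|b\|_T+M(0,v).
\end{equation}

\begin{theorem}[Zero--one law for credible bands]\label{thm:band}
Assume (K), and put $\Gamma_n=M(0,v_n^B)-M(b_n,v_n)$. The following hold on $\En$, for every $f^*$.
\begin{enumerate}
\item[(i)] $|r_n-M(0,v_n^B)|\lesssim\sigma_n\sqrt{\log L}$. Moreover $M(0,v_n^B)\asymp\sigma_n\sqrt L$ and $M(0,v_n)\le(1-c)M(0,v_n^B)$.
\item[(ii)] If $|\Gamma_n|\ge C\sigma_n\sqrt{\log L}$, then
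\[
\Big|\PP[f^*\in\mathrm{CB}_n\mid\X]-\mathbf 1\{\Gamma_n>0\}\Big|\le\exp(-c\,\Gamma_n^2/\sigma_n^2).
\]
\item[(iii)] The conditional coverage is at least $1-h^c$ if $\|b_n\|_T\le c\,\sigma_n\sqrt L$. It is at most $h^c$ if $\|b_n\|_T\ge C\sigma_n\sqrt L$.
\end{enumerate}
\end{theorem}

Part (ii) leaves undecided only a window of width $O(\sqrt{\log L/L})$ relative to $r_n$.

\begin{remark}[Comparison with \cite{YBP}]
The proofs in \cite{YBP} treat the expected suprema of the approximating processes as bounded, whereas they are of order $\sqrt L$. This affects two conclusions. First, taking $f^*=0$ in (iii) shows that the coverage tends to one at every level $q$. This agrees with the simulated coverages in \cite[Table 1]{YBP}.

Second, the coverage need not tend to zero when the population bias is much larger than $\sigma_n$. In the setting of \cite{YBP}, let $f^*=\psi_1$ be the first eigenfunction, with eigenvalue $\mu_1$, and choose $\lambda=\sigma_nL^{1/4}$. The population bias is of order $\lambda\gg\sigma_n$. On $\En$,
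\[
b_n(x)=\lambda\mu_1^{-1}P(G_x\psi_1)=\lambda\mu_1^{-1}\{\psi_1(x)-b_n(x)+O(\epsilon_nh^{-1/2})\},
\]
and $\epsilon_nh^{-1/2}\to0$. Hence $\|b_n\|_T\lesssim\lambda$, and the coverage tends to one.
\end{remark}

\begin{corollary}[Mat\'ern bands]\label{cor:matern}
Let $K$ be the Mat\'ern kernel.
\begin{enumerate}
\item[(i)] Assume (a), (b) or (c) of Theorem \ref{thm:bias}, and take $h=\theta\,\{\sigma^2\log n/(B^2n)\}^{1/(2\beta+d)}$ with $\theta,B,\sigma$ fixed. Then $r_n$ has the minimax order on $\En$. There are constants $0<\theta_0<\theta_1$ such that
\[
\inf_{f^*\in\mathcal C^\beta(B)}\PP[f^*\in\mathrm{CB}_n]\ \longrightarrow\
\begin{cases}1&\text{if }\theta\le\theta_0,\\ 0&\text{if }\theta\ge\theta_1.\end{cases}
\]
For the unscaled prior and $\beta=\nu$, the limit is $1$ for every $B$.
\item[(ii)] Assume the conditions of Theorem \ref{thm:point}, and let $T\subset\Omega$ be the closure of an open set. Along any sequence of designs in $\En$,
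\[
r_n\sim\sigma_n\big\{2d\,c_\alpha(\min\nolimits_Tp)^{-\nu/\alpha}L\big\}^{1/2}.
\]
The conditional coverage tends to one if $\limsup\|b_n\|_T/r_n<1-\sqrt{\nu/\alpha}$, and to zero if $\liminf\|b_n\|_T/r_n>1$.
\end{enumerate}
\end{corollary}

\section{Proofs}

\subsection{Summary of rescaled notation}\label{sec:notation}

For the Mat\'ern kernel we use the variable $y=x/h$ and the following symbols.

\begin{center}
\begin{tabular}{l|l}
Symbol&Definition\\ \hline
$D$&the rescaled domain $\Omega/h$\\
$\mu$&the rescaled design measure $(nh^d)^{-1}\sum_i\delta_{X_i/h}$\\
$A_\kappa$, $A$&$A_\kappa=(\kappa^2-\Delta)^\alpha$ for $0\le\kappa\le1$, and $A=A_h$\\
$\tn w^2$&$\ip{Aw}w+\mu(w^2)$\\
$\chi_j$&translates by $j\in\mathbb Z^d$ of a function in $C_c^\infty$, with $\sum_j\chi_j^2=1$\\
$[w]_j$, $[F]_j^*$&the local norms $\|\chi_jw\|_{H^\alpha}$ and $\|\chi_jF\|_{H^{-\alpha}}$\\
$\nabla_aw$&the difference $w(\cdot+a)-w$
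\end{tabular}
\end{center}

Thus $|\ip Fw|\le\sum_j[F]_j^*[w]_j$ and $\sum_j[w]_j^2\asymp\|w\|_{H^\alpha}^2$. The quotient norm is at most the $H^\alpha$ norm, so on $\En$
\begin{equation}\label{eq:design}
\tn w^2\asymp\ip{Aw}w+\|w\|_{L^2(D)}^2\qquad\text{for all }w\in H^\alpha .
\end{equation}
Applying this to a bump function shows that $\mu$ gives bounded mass to unit balls.

\subsection{Proof of Lemma \ref{lem:design}}

Suppose $\HH$ is equivalent to $H^\alpha(\Omega)$. The Stein extension of $g$, written in the variable $y$, has $H^\alpha$ norm at most $Ch^{-d/2}\|g\|_h$. The embedding $H^\alpha\subset C^\gamma$, for $\gamma<\min(1,\nu)$, gives the first two bounds in (K). The third follows by inserting a bump of width $h$ in $\widetilde K_h(x,x)\ge g(x)^2/\|g\|_h^2$.

Assumptions (B) and (E) say that the eigenpairs satisfy $|\psi_j|\lesssim1$, $|\psi_j(x)-\psi_j(y)|\lesssim j|x-y|$ and $\mu_j\asymp j^{-2\alpha}$. Then $\widetilde K_h=\sum_j\nu_j\psi_j\otimes\psi_j$ with $\nu_j\asymp(1+(jh)^{2\alpha})^{-1}$. So (K) follows from $\sum_j\nu_jj^{2\gamma}\asymp h^{-1-2\gamma}$, valid for $0\le\gamma<\alpha-1/2$.

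For the event we use the operator Bernstein inequality \cite{Min,Tro}. Let $\xi_i$ be i.i.d.\ centered self-adjoint Hilbert--Schmidt operators with $\|\xi_i\|\le u$ and $\E\xi_i^2\preceq V$. Then
\[
\PP\Big[\Big\|\frac1n\sum_i\xi_i\Big\|>\epsilon\Big]\le C\,\frac{\operatorname{tr}V}{\|V\|}\exp\Big(-\frac{cn\epsilon^2}{\|V\|+u\epsilon}\Big).
\]
On $(\HH,\|\cdot\|_h)$ take $\xi_i=\widetilde K_h(X_i,\cdot)\otimes\widetilde K_h(X_i,\cdot)-S$, where $S$ is the mean of the first term. We have $c\le\|S\|\le1$ and $\operatorname{tr}S\lesssim h^{-d}$. We may take $u=Ch^{-d}$ and $V=Ch^{-d}S$, and the claim follows. \qed

\subsection{Proof of Theorem \ref{thm:bias}}

Fix $m$ with $d/2+\max(\alpha,\beta)<m<d/2+2\alpha$. Put $\phi(y)=\langle y\rangle^{-m}$ and $\phi_{x,R}=\phi((\cdot-x)/R)$. We use four lemmas, which are proved in \S\ref{sec:lemmas}. A \emph{Lipschitz epigraph} is a set $\{y_d>\varphi(y_1,\dots,y_{d-1})\}$, in some orthonormal coordinates, with $\varphi$ Lipschitz.

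\begin{lemma}[Conjugation]\label{lem:symbol}
The following hold uniformly in $\kappa\in[0,1]$. The convolution kernel of $A_\kappa$ is $O(|y|^{-d-2\alpha})$ for $|y|\ge1$. The norm $\|A_\kappa\theta\|_\infty$ is bounded by the sup norms of finitely many derivatives of $\theta$. The operator $\RR_\kappa=\phi A_\kappa\phi^{-1}-J$ is bounded from $H^t$ to $H^{t-2\alpha+1}$ for each real $t$.
\end{lemma}

\begin{lemma}[Poincar\'e inequality in a layer]\label{lem:layer}
For fixed $t\ge\alpha$, and all $\tau\ge1$ and $w\in H^t$,
\[
\Big(\sum_{\dist(j,D)\le\tau}[w]_j^2\Big)^{1/2}\lesssim\min(\tau,h^{-1})^t\,\|(h^2-\Delta)^{t/2}w\|_{L^2}+\|w\|_{L^2(D)} .
\]
The same holds with $h=0$ when $D$ is a Lipschitz epigraph.
\end{lemma}

\begin{lemma}[Projection]\label{lem:proj}
Let $\Pi$ be the orthogonal projection in $H^\alpha$ onto the functions that vanish on a translate of $\Omega/\kappa$. For $0<\delta<1/2$, uniformly in $\kappa\in(0,1]$,
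\[
\|\Pi w\|_{H^{\alpha+\delta}}\lesssim\|w\|_{H^{\alpha+1/2}},\qquad
\|\Pi w\|_{H^{\alpha-1/2}}\lesssim\|w\|_{H^{\alpha-\delta}} .
\]
\end{lemma}

\begin{lemma}[Liouville theorem]\label{lem:liouville}
Let $D_\infty$ be a Lipschitz epigraph. Suppose that $\phi V\in H^\alpha$, that $V=0$ on $D_\infty$, and that $\ip V{A_0\theta}=0$ for all $\theta\in C_c^\infty(\R^d\setminus\overline{D_\infty})$. Suppose also that $\|\phi\,V(R\,\cdot)\|_{L^2}\le CR^s$ for $R\ge1$. Then $V=0$ if $s<\nu+1/2$, or if $D_\infty$ is a half-space and $s<\alpha$.
\end{lemma}

\paragraph{Step 1: the error equation.}
Extend $f^*$ to $\R^d$ with norm at most $B$, and put $f(y)=f^*(hy)/(Bh^\beta)$. Let $u$ minimize $\mu((f-u)^2)+\ip{Au}u$ over $H^\alpha$. Then $Au=\mu\,(f-u)$ on $\R^d$, and $f-u=b_n(h\,\cdot)/(Bh^\beta)$ on $\overline D$.

The Littlewood--Paley decomposition gives $f=\sum_tf_t+O(1)$. Here $t$ runs over a dyadic sequence in $[1,1/h]$, and $|\partial^kf_t|\lesssim t^{\beta-|k|}$. Choose cutoffs $\eta_t$ that equal one on $D$, vanish at distance more than $t$ from $D$, and satisfy $|\partial^k\eta_t|\lesssim t^{-|k|}$. Put $g=\sum_t\eta_tf_t$. Then $|f-g|\lesssim1$ on $\overline D$, so it suffices to bound $e=g-u$ on $T/h$.

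Lemma \ref{lem:symbol}, applied after dilation by $t$, gives
\[
|A(\eta_tf_t)(y)|\lesssim t^{\beta-2\alpha}(1+\dist(y,D)/t)^{-2\alpha}.
\]
Summing over $t$ and using $0<\beta<2\alpha$, we obtain
\begin{equation}\label{eq:error}
(A+\mu)e=F:=Ag+\mu\,(g-f),\qquad [F]_j^*\lesssim(1+\dist(j,D))^{\beta-2\alpha}.
\end{equation}

\paragraph{Step 2: a weighted estimate, and case (a).}
By Lemma \ref{lem:symbol} and interpolation,
\[
|\ip{\RR_\kappa W}W|\lesssim\|W\|_{H^{\alpha-1/2}}^2,\qquad\text{hence}\qquad
|\ip{\RR_\kappa W}W|\le\tfrac12\|W\|_{H^\alpha}^2+C\|W\|_{L^2}^2 .
\]
Also $J\ge A_\kappa$. Dilating by $R\in[1,1/h]$, with $\kappa=hR$, gives for all $w\in H^\alpha$
\begin{equation}\label{eq:garding}
\ip{Aw}{\phi_{x,R}^2w}\ge\tfrac12\ip{A(\phi_{x,R}w)}{\phi_{x,R}w}-CR^{-2\alpha}\|\phi_{x,R}w\|_{L^2}^2 .
\end{equation}
Let $\widetilde\mu=\mu+\mathbf 1_{D^c}\,dy$. By \eqref{eq:design}, the quadratic form of $A+\widetilde\mu$ is equivalent to $\|\cdot\|_{H^\alpha}^2$. For a large fixed $R$ it absorbs the last term of \eqref{eq:garding}. The ratio $\phi_{x,R}/\phi_{x,1}$ and its inverse are smooth multipliers, so
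\begin{equation}\label{eq:weighted}
\|\phi_{x,1}w\|_{H^\alpha}\lesssim\|\phi_{x,1}(A+\widetilde\mu)w\|_{H^{-\alpha}} .
\end{equation}
We have $(A+\widetilde\mu)e=F+\mathbf 1_{D^c}e$ and $\sum_j\phi_{x,1}(j)^2\lesssim1$. Sobolev embedding therefore gives
\begin{equation}\label{eq:point}
|e(x)|\lesssim1+\|\phi_{x,1}e\|_{L^2(D^c)} .
\end{equation}

By minimality of $u$,
\[
h^\alpha\|u\|_{L^2}\le\ip{Au}u^{1/2}\lesssim h^{-d/2}+\ip{Ag}g^{1/2}\lesssim h^{-d/2}\Big(1+\sum_tt^{\beta-\alpha}\Big).
\]
Since $\|g\|_{L^2}\lesssim h^{-d/2-\beta}$, we get $\|e\|_{L^2}\lesssim Lh^{-d/2-\max(\alpha,\beta)}$. If $x\in D$ and $\dist(x,\partial D)\ge c/h$, then $\phi_{x,1}\lesssim h^m$ on $D^c$. So \eqref{eq:point} gives $|e(x)|\lesssim1$ at all such points. This proves the upper bound in case (a).

\paragraph{Step 3: moving the source to the boundary.}
From now on $\beta<\alpha$. Let $z\in H^\alpha$ solve $(A+\widetilde\mu)z=F$. By \eqref{eq:weighted}, $\sup_j[z]_j\lesssim1$. Choose a smooth $\zeta$ with bounded derivatives that is supported in $D$ and equals one at the points of $D$ at distance at least one from $\partial D$. Put $v=e-\zeta z$. Then $v=e$ on $D^c$, and
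\[
(A+\mu)v=F':=(1-\zeta)F-(A\zeta-\zeta A)z .
\]
Near $j$, the commutator term equals $A((\zeta-\zeta(j))z)$ whenever $j$ is far from $\partial D$. In that case $\zeta-\zeta(j)$ vanishes within distance $\dist(j,\partial D)-1$ of $j$. So \eqref{eq:error} and the kernel bound of Lemma \ref{lem:symbol} give
\[
[F']_j^*\lesssim(1+\dist(j,\partial D))^{\beta-2\alpha}.
\]

Fix $x_0\in\partial D$, and write $\phi_R=\phi_{x_0,R}$. We claim that for $1\le R\le1/h$ and fixed $t\in[\alpha,\alpha+1/2]$,
\begin{equation}\label{eq:source}
|\ip{F'}{\phi_Rw}|\lesssim R^{d/2+t-2\alpha}\,\omega_t(R)\,\big(\|(h^2-\Delta)^{t/2}w\|_{L^2}+\|w\|_{L^2(D)}\big),
\end{equation}
where $\omega_t(R)=R^{\max(\beta,\,2\alpha-t-1/2)}\log(2R)$.

To see this, group the $j$ into dyadic layers $\tau\le1+\dist(j,\partial D)<2\tau$. Since the boundary is Lipschitz, the sum of $\phi_R(j)^2$ over a layer is $O(\tau R^{d-1})$ for $\tau\le R$. For $\tau>R$ it is $O(R^d(R/\tau)^{2\alpha})$, because $2m-d>2\alpha$. Apply the Cauchy--Schwarz inequality and Lemma \ref{lem:layer} in each layer. The resulting coefficient is
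\[
R^{(d-1)/2}\sum_{\tau\le R}\tau^{\beta-2\alpha+t+1/2}+R^{d/2+\alpha}\sum_{\tau>R}\tau^{\beta-3\alpha+t}\lesssim R^{d/2+t-2\alpha}\omega_t(R),
\]
which proves \eqref{eq:source}.

For $R=1/h$, the bound \eqref{eq:source} also holds with $\phi_R$ replaced by $1$. Indeed, a layer with $\tau\le R$ has $O(\tau R^{d-1})$ points. A layer with $\tau>R$ has $O(\tau^d)$ points and contributes $O(R^t\tau^{\beta-2\alpha+d/2})$, and the last exponent is negative.

\paragraph{Step 4: estimates at scale $R$.}
Choose exponents $0<s\le s_1$ with $s<\alpha$ and $s_1>\max(\beta,\alpha-1)$, as follows.
\begin{itemize}
\item In case (b), take $s=s_1<\alpha$.
\item In case (c), take $s=s_1<\nu+1/2$. This is possible because $\alpha-1\le\nu$.
\item For the last assertion, take $s=\nu+1/2-\epsilon/2$ and $s_1=\alpha-1+\epsilon/2$, with $\epsilon$ small.
\end{itemize}
Put $\Lambda=h^{s-s_1}\ge1$. For $\delta<1/2$ close enough to $1/2$,
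\begin{equation}\label{eq:omega}
R^{-\delta}\omega_\alpha(R)+\omega_{\alpha+\delta}(R)\lesssim R^{s_1}\le\Lambda R^s\qquad(1\le R\le1/h).
\end{equation}

Define $W=\phi\,v(x_0+R\,\cdot)$ and $N(R)=\|W\|_{L^2}$. For $R\le1/h$ put $D_R=(D-x_0)/R$ and $\kappa=hR$. Test the equation for $v$ against $\phi_R^2v$. By \eqref{eq:garding}, \eqref{eq:source} and \eqref{eq:design},
\[
\tn{\phi_Rv}\lesssim R^{d/2-\alpha}(N(R)+\omega_\alpha(R)).
\]
After dilation this reads
\[
\|W\|_{H^\alpha}+R^\alpha\|W\|_{L^2(D_R)}\lesssim N(R)+\omega_\alpha(R).
\]
Let $\widehat W$ be the Stein extension of $W|_{D_R}$. Interpolation between $L^2$ and $H^\alpha$ gives
\begin{equation}\label{eq:ext}
\|\widehat W\|_{H^{\alpha-\delta}}\lesssim R^{-\delta}(N(R)+\omega_\alpha(R)).
\end{equation}

Put $\Psi=R^{2\alpha}(\phi_RF')(x_0+R\,\cdot)$. If $\psi\in H^\alpha$ vanishes on $D_R$, the measure $\mu$ drops out of the equation. Together with \eqref{eq:source}, this gives for such $\psi$
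\begin{equation}\label{eq:W}
\ip{(J+\RR_\kappa)W}\psi=\ip\Psi\psi,\qquad|\ip\Psi\psi|\lesssim\omega_{\alpha+\delta}(R)\,\|\psi\|_{H^{\alpha+\delta}} .
\end{equation}
Let $\Pi$ be the projection of Lemma \ref{lem:proj} for $D_R$. Then $\Pi W=\Pi J^{-1}(\Psi-\RR_\kappa W)$ and $(I-\Pi)W=(I-\Pi)\widehat W$. So $W=W_1+W_2$, where
\[
W_1=-\Pi J^{-1}\RR_\kappa W,\qquad W_2=(I-\Pi)\widehat W+\Pi J^{-1}\Psi .
\]
The norm $\|\Pi J^{-1}\Psi\|_{H^{\alpha-1/2}}$ is the supremum of $\ip\Psi{\Pi\theta}$ over $\|\theta\|_{H^{\alpha+1/2}}=1$. Lemma \ref{lem:proj} and \eqref{eq:omega}--\eqref{eq:W} therefore bound $W_2$. Next, $\|W_1\|_{H^\alpha}\lesssim\|W\|_{H^{\alpha-1}}$ by Lemma \ref{lem:symbol}. The last norm is at most $\eta\|W\|_{H^{\alpha-1/2}}+C_\eta N(R)$ for any $\eta>0$, and the first term can be absorbed. Altogether,
\begin{equation}\label{eq:split}
\|W_2\|_{H^{\alpha-1/2}}\lesssim R^{-\delta}N(R)+\Lambda R^s,\qquad\|W_1\|_{H^\alpha}\lesssim N(R)+\Lambda R^s .
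\end{equation}

Now repeat this computation at $R=1/h$, with $\phi$ replaced by $1$. There is no remainder $\RR$, since $A_1=J$. Testing against $v$ gives $\|W\|_{H^\alpha}+R^\alpha\|W\|_{L^2(D_R)}\lesssim\omega_\alpha(R)$, and $W_1=0$. Hence $\|W\|_{L^2}\lesssim\Lambda R^s$, that is, $\|v\|_{L^2}\lesssim\Lambda h^{-d/2-s}$. Since $\phi\le1$, the weighted norms satisfy
\begin{equation}\label{eq:top}
N(R)\lesssim\Lambda R^s(hR)^{-s-d/2}\qquad\text{for all }R\ge1 .
\end{equation}

\paragraph{Step 5: blow-up.}
In case (b), let $\Sigma$ be a compact neighborhood of $T\cap\partial\Omega$ in $\partial\Omega$ near which the boundary is $C^1$. In the other cases let $\Sigma=\partial\Omega$. We claim that
\begin{equation}\label{eq:growth}
N(R)\lesssim\Lambda R^s\qquad\text{for all }R\ge1\text{ and }x_0\in\Sigma/h .
\end{equation}

Suppose not. Then there is a sequence of bandwidths, designs, functions and points $x_0$, indexed by $k$, along which $\sup_RN(R)/(\Lambda R^s)\to\infty$. Since $\phi_R$ increases with $R$, we have $N(R)\le(R'/R)^{d/2}N(R')$ for $R\le R'$. So the supremum over $R\ge R'_k$ still diverges if $R_k'\to\infty$ slowly enough. Choose $R_k\ge R_k'$ attaining half of this supremum. By \eqref{eq:top}, $\kappa_k=h_kR_k\to0$.

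Put $V_k=v(x_0+R_k\,\cdot)/N(R_k)$. Then
\[
\|\phi V_k\|_{L^2}=1,\qquad\|\phi\,V_k(R\,\cdot)\|_{L^2}\le2R^s\quad(R\ge1).
\]
By \eqref{eq:split}, $\phi V_k$ is the sum of a bounded sequence in $H^\alpha$ that vanishes on $D_{R_k}$ and a sequence that tends to zero in $L^2$. Its $L^2$ tails are uniformly small, because the squared norm over $R\le|y|\le2R$ is $O(R^{d+2s-2m})$. Along a subsequence, therefore, $\phi V_k\to\phi V$ in $L^2$, with $\phi V\in H^\alpha$ and $\|\phi V\|_{L^2}=1$. The limit obeys the same growth bound.

The sets $D_{R_k}$ are magnifications of $\Omega$ by the factors $1/\kappa_k\to\infty$ about points of $\Sigma$. Along a further subsequence they converge locally uniformly to a Lipschitz epigraph $D_\infty$, which is a half-space in case (b). Clearly $V=0$ on $D_\infty$.

Let $\theta\in C_c^\infty(\R^d\setminus\overline{D_\infty})$. By \eqref{eq:W} with $\psi=\theta/\phi$, and by \eqref{eq:omega}, $\ip{V_k}{A_{\kappa_k}\theta}\to0$. Moreover $A_{\kappa_k}\theta\to A_0\theta$ pointwise, with the common bound $C\langle y\rangle^{-d-2\alpha}$. This bound divided by $\phi$ lies in $L^2$, so $\ip V{A_0\theta}=0$. Lemma \ref{lem:liouville} gives $V=0$, a contradiction. This proves \eqref{eq:growth}.

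\paragraph{Step 6: conclusion.}
Let $x\in T/h$. By Step 2 we may assume that $\dist(x,\partial D)<c/h$. For small $c$, a nearest boundary point $x_0$ then lies in $\Sigma/h$. Put $\rho=1+|x-x_0|$. For $y\in D^c$ we have $\langle y-x\rangle\gtrsim\rho+|y-x_0|$, so $\phi_{x,1}\lesssim\rho^{-m}\phi_{x_0,\rho}$ on $D^c$. By \eqref{eq:point} and \eqref{eq:growth},
\[
|e(x)|\lesssim1+\rho^{d/2-m}N(\rho)\lesssim\Lambda .
\]
In cases (b) and (c), $\Lambda=1$. For the last assertion, $\Lambda=h^{-(d-3)/2-\epsilon}$. This proves all the upper bounds.

For the lower bound, fix $x\in T$ and a smooth bump $\theta$ with $\theta(0)=1$. The function $f^*=cB(\eta h)^\beta\theta((\cdot-x)/(\eta h))$ lies in $\mathcal C^\beta(B)$ for all $\eta\in(0,1)$. On $\En$,
\[
|P_n(G_xf^*)|\le\|G_x\|_n\,(P_nf^{*2})^{1/2}\lesssim f^*(x)\,(\eta^d+\epsilon_n\eta^{d-2\alpha})^{1/2}.
\]
Choose $\eta$ small, and then $C_0$ large. This gives $b_n(x)\ge f^*(x)/2\gtrsim Bh^\beta$. \qed

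\subsection{Proof of Theorem \ref{thm:sharp}}

We use the original variable $x$. For a Schwartz function $f^*$, let $u\in H^\alpha$ minimize $P_n(f^*-u)^2+\lambda\|u\|_{H^\alpha}^2$. Then $b_n=f^*-u$ on $\overline\Omega$, and
\begin{equation}\label{eq:normal}
\ip{Ju}\psi=\lambda^{-1}P_n(b_n\psi)\qquad(\psi\in H^\alpha).
\end{equation}
Let $\Pi$ be the projection onto the functions that vanish on $\Omega$, so that $\Pi u=0$. By minimality, $\|u\|_{H^\alpha}\le\|f^*\|_{H^\alpha}$ and $P_nb_n^2\lesssim\lambda$. On $\En$ this gives $Pb_n^2\lesssim\lambda$. Hence $u\to(I-\Pi)f^*$ weakly in $H^\alpha$ as $h\to0$, along any sequence of designs in $\En$.

For (a), take $0\ne\psi\in C_c^\infty$ supported in the interior of $T\cap\Omega$, and let $f^*=J^{-1}\psi$. Then $\Pi f^*=0$. The left side of \eqref{eq:normal} tends to $\|\psi\|_{L^2}^2$, so $\|b_n\|_T\gtrsim\lambda$.

For (b) and (c) we construct a function $\zeta\in L^2\setminus H^\alpha$ with $J\zeta=S+S'$, where $S'\in H^{-\alpha}$ and $S$ has compact support. We also choose a mollifier $\rho_h=h^{-d}\rho(\cdot/h)$ such that $S*\rho_h$ is supported in $\overline\Omega$ and
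\begin{equation}\label{eq:witness}
\|S*\rho_h\|_{L^1}+\lambda^{-1}P_n|\zeta*\rho_h|\lesssim h^{-\beta_*}.
\end{equation}
This suffices. Indeed, \eqref{eq:normal} with $\psi=\zeta*\rho_h$ gives
\[
\ip{S*\rho_h}{f^*}+\ip{S'*\rho_h}u=\ip{S*\rho_h}{b_n}+\lambda^{-1}P_n(b_n\,\zeta*\rho_h)=O(h^{-\beta_*}\|b_n\|_T).
\]
The left side tends to $\ip S{f^*}+\ip{S'}{(I-\Pi)f^*}=\ip{\zeta-\Pi J^{-1}S'}{Jf^*}$. Since $\zeta\notin H^\alpha$, this limit is nonzero for some Schwartz function $f^*$. In checking \eqref{eq:witness} we use that $P_n$ gives mass $O(h^d)$ to balls of radius $h$.

\paragraph{The interval.}
Let $\zeta(x)=e^x|x|^{\alpha-1}\mathbf 1\{x<0\}/\Gamma(\alpha)$. Its Fourier transform is $(1-i\xi)^{-\alpha}$, so $\zeta\in L^2\setminus H^\alpha$. The distribution $J\zeta$ has Fourier transform $(1+i\xi)^\alpha$. It is $e^{-x}$ times a homogeneous distribution of degree $-\alpha-1$ supported in $[0,\infty)$.

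Put $S=\chi J\zeta$, where $\chi\in C_c^\infty(-1/2,1/2)$ equals one near $0$. Then $S'$ is a Schwartz function. Take $\rho$ supported in $(0,1)$. Then $S*\rho_h$ is supported in $[0,1]$ and is $O((h+x)^{-\alpha-1})$. On $[0,1]$, the function $\zeta*\rho_h$ vanishes outside $[0,h]$ and is $O(h^{\alpha-1})$. This gives \eqref{eq:witness} with $\beta_*=\alpha$.

\paragraph{The polygon.}
The function $\sin(z\omega)+z\sin\omega$ is positive at $z=1/2$ and negative at $z=1$, so the root exists. Place the corner at the origin, and let $Q\supset\Omega$ be the open convex cone that it generates. Use polar coordinates in which the complement of $Q$ is $|\vartheta|\le\omega/2$. Put $\zeta_0=0$ on $Q$, and elsewhere
\[
\zeta_0=r^{1-z}\Big\{\cos\tfrac{(1+z)\omega}2\,\cos((1-z)\vartheta)-\cos\tfrac{(1-z)\omega}2\,\cos((1+z)\vartheta)\Big\}.
\]
This function is biharmonic off $\partial Q$, and it is not zero because $\cos((1-z)\omega/2)>0$. The expression in braces vanishes at $\vartheta=\pm\omega/2$. Its derivative there is $\pm(\sin(z\omega)+z\sin\omega)=0$. Hence $\zeta_0$ is locally in $H^2$ away from the origin, is not in $H^2$ near the origin, and satisfies $|\zeta_0(x)|\lesssim\dist(x,Q)^2|x|^{-1-z}$.

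Let $\chi$ be a smooth cutoff with small support that equals one near the origin. Put $\zeta=\chi\zeta_0$ and $S=\chi\Delta^2\zeta_0$. Then $S'=(\Delta^2\chi-\chi\Delta^2)\zeta_0-2\Delta\zeta+\zeta$ lies in $H^{-2}$. Take $\rho$ supported in $Q\cap\{|x|<1\}$, so that $S*\rho_h$ is supported in $\overline\Omega$. On $\overline\Omega$, both $h^4S*\rho_h$ and $\zeta*\rho_h$ vanish at distance more than $h$ from $\partial Q$, and both are $O(h^2(h+|x|)^{-1-z})$. Their integrals against Lebesgue measure or $P_n$ are therefore $O(h^{3-z})$. This gives \eqref{eq:witness} with $\beta_*=1+z$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

The following lemma is proved in \S\ref{sec:gauss}.

\begin{lemma}[Supremum of a shifted Gaussian process]\label{lem:gauss}
Let $Z$ be a centered GP on $\overline\Omega$ with covariance $k$ and variance $v$. Suppose that for all $x,y$,
\[
v(x)\lesssim1,\qquad\E(Z(x)-Z(y))^2\lesssim(|x-y|/h)^{2\gamma},\qquad\int_\Omega k(x,y')^2\,dy'\lesssim h^d .
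\]
Then $\big|\E\|b+Z\|_T-M(b,v)\big|\lesssim\sqrt{\log L}$, uniformly over continuous functions $b$.
\end{lemma}

Let $Z_n=f-\widehat f_n$. On $\En$ the norms $\|\cdot\|_n$ and $\|\cdot\|_h$ are equivalent. So (K) also holds for $G$ and $\|\cdot\|_n$. We check that the lemma applies to $Z_n/\sigma_n$ and to $U_n/\sigma_n$, given $\X$.

Their covariances are $h^dG_x(y)$ and $h^dP_n(G_xG_y)$. The first two conditions follow from (K) and $P_ng^2\le\|g\|_n^2$. As a function of $y$, each covariance is $h^d$ times an element of $\HH$ of norm at most $\|G_x\|_n\lesssim h^{-d/2}$. For the second covariance, this element is the representer of $w\mapsto P_n(G_xw)$. This gives the third condition.

An $h$-separated subset of $T$ has $O(h^{-d})$ points. By (K), $v_n^B\gtrsim\sigma_n^2$ on a subset of $T$ whose measure is bounded below. That subset contains $ch^{-d}$ points that are $h$-separated. Hence
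\begin{equation}\label{eq:size}
M(0,v_n)\le M(0,v_n^B)\asymp\sigma_n\sqrt L .
\end{equation}

Now $f-f^*=-b_n+U_n+Z_n$, where $U_n$ and $Z_n$ are independent and centered given $\X$. The triangle inequality gives the upper bound on the risk. By Jensen's inequality and symmetry, the risk is at least $\|b_n\|_T$ and at least $\E[\|Z_n\|_T\mid\X]\gtrsim\sigma_n\sqrt L$.

The tail bound follows from Gaussian concentration \cite[Chapter 2]{GN}. If a GP has variance at most $\bar v$, then each tail of its sup norm about its mean is at most $\exp(-t^2/(2\bar v))$. The last assertion follows from Theorem \ref{thm:bias}. \qed

\subsection{Proof of Theorem \ref{thm:point}}

Use the notation of \S\ref{sec:notation}, with the origin at $x$. Let $G\in H^\alpha$ satisfy $\ip{AG}w+\mu(Gw)=w(0)$ for all $w\in H^\alpha$. Then $v_n^B(x)=\sigma_n^2\tn G^2$ and $v_n(x)=\sigma_n^2\mu(G^2)$.

Put $p_0=p(x)$, and let $p_h$ be the density $p$ written in the variable $y$ and extended by zero. Let $G^\infty$ have Fourier transform $(p_0+|\xi|^{2\alpha})^{-1}$. The inner product of $G^\infty-G$ with $w$, in the norm $\tn\cdot$, equals
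\[
\ip{(A-A_0)G^\infty}w+(\mu-p_h\,dy)(G^\infty w)+\int_D(p_h-p_0)G^\infty w-p_0\int_{D^c}G^\infty w .
\]
Each term is $o(1)\tn w$, uniformly in $x$. For the first and third terms, use dominated convergence and \eqref{eq:design}. For the second, use $\En$ and polarization, with $\epsilon_n\to0$. For the fourth, note that $\|w\|_{L^2}\le h^{-\alpha}\tn w$. The Fourier transform of $G^\infty$ lies in $H^\alpha$, so $\langle y\rangle^\alpha G^\infty\in L^2$ and $\|G^\infty\|_{L^2(D^c)}=o(h^\alpha)$.

It follows that $\tn{G-G^\infty}\to0$. Hence
\[
\tn G^2\to(2\pi)^{-d}\int\frac{d\xi}{p_0+|\xi|^{2\alpha}}=c_\alpha p_0^{-\nu/\alpha},\qquad
\mu(G^2)\to(2\pi)^{-d}\int\frac{p_0\,d\xi}{(p_0+|\xi|^{2\alpha})^2}.
\]
Applying $-p_0\,d/dp_0$ to the first integral shows that the second is $\nu/\alpha$ times the first. The coverage statement follows because $\widehat f_n(x)-f^*(x)\sim N(-b_n(x),v_n(x))$ given $\X$. \qed

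\subsection{Proof of Theorem \ref{thm:band} and Corollary \ref{cor:matern}}

By Gaussian concentration, $r_n$ is within $O(\sigma_n)$ of $\E[\|Z_n\|_T\mid\X]$. Lemma \ref{lem:gauss} and \eqref{eq:size} give the first two claims of (i). The lemma also gives
\[
r_n-\E\big[\|U_n-b_n\|_T\mid\X\big]=\Gamma_n+O(\sigma_n\sqrt{\log L}).
\]
The band covers $f^*$ exactly when $\|U_n-b_n\|_T\le r_n$. So (ii) follows from concentration.

For the last claim of (i), fix a small $\eta>0$ and suppose that $a=G_x(x)\ge\eta h^{-d}$. Apply (K) at the bandwidth $th$, where $1\le t\le1/h$. Since $PG_x^2\le2a$, we obtain
\[
a^2\le\widetilde K_{th}(x,x)\,\|G_x\|_{th}^2\le Ch^{-d}\big(t^{-d}a+t^{2\alpha-d}\lambda\|G_x\|_\HH^2\big).
\]
Choose $t$ with $Ct^{-d}=\eta/2$. Then $\lambda\|G_x\|_\HH^2\ge c_\eta a$. Since $a=P_nG_x^2+\lambda\|G_x\|_\HH^2$, this says that $v_n(x)\le(1-c_\eta)v_n^B(x)$ wherever $v_n^B(x)\ge\eta\sigma_n^2$.

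Now consider a set $S$ in the definition of $M(0,v_n)$. If all its points are of this kind, its value is at most $\sqrt{1-c_\eta}\,M(0,v_n^B)$. Otherwise its value is at most $C\sigma_n\sqrt{\eta L}$, which is below $M(0,v_n^B)/2$ for small $\eta$. This proves (i). Part (iii) follows from (i), (ii) and \eqref{eq:M}.

For part (i) of the corollary, note that $Bh^\beta/(\sigma_n\sqrt L)\to\theta^{\beta+d/2}\sqrt{2\beta+d}$. For the unscaled prior with $\beta=\nu$, this ratio tends to zero. Apply Theorem \ref{thm:bias}, Theorem \ref{thm:band}(iii) and Lemma \ref{lem:design}. The function used for the lower bound in Theorem \ref{thm:bias} does not depend on the design.

For part (ii), $T$ contains balls arbitrarily close to a minimizer of $p$, and each such ball contains $\asymp h^{-d}$ points that are $h$-separated. Theorem \ref{thm:point} therefore shows that $M(0,v_n^B)$ is asymptotic to the stated expression, and that $M(0,v_n)\sim\sqrt{\nu/\alpha}\,M(0,v_n^B)$. Conclude by \eqref{eq:M} and Theorem \ref{thm:band}. \qed

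\subsection{Proof of Lemma \ref{lem:gauss}}\label{sec:gauss}

Write $M=M(b,v)$.

\paragraph{Upper bound.}
Let $i_*\lesssim L$ be an integer such that every $h$-separated subset of $T$ has at most $e^{i_*}$ points. For $0\le i\le i_*$ put
\[
T_i=\{x\in T:|b(x)|+\sqrt{2iv(x)}>M\},
\]
and put $T_{i_*+1}=T$. These sets increase, and $T_0$ is empty. By the definition of $M$, an $h$-separated subset of $T_i$ has at most $e^i$ points. So $T_i$ is covered by $e^i$ balls of radius $h$.

Put $\eta=L^{-1/\gamma}$. In each set $T_{i+1}\setminus T_i$ choose an $\eta h$-net with $O(e^i\eta^{-d})$ points. At a point $x'$ of this net,
\[
\PP\big[|Z(x')|>\sqrt{2iv(x')}+t\big]\le2e^{-i-ct^2}.
\]
By a union bound, the largest excess $|Z(x')|-\sqrt{2iv(x')}$ over all the nets has expectation at most $C\sqrt{\log L}$.

By Dudley's entropy bound \cite[Chapter 2]{GN}, the largest increment of $Z$ over distances $\eta h$ has expectation $O(\eta^\gamma\sqrt L)=O(1)$. The increments of $\sqrt{2iv}$ over such distances are also $O(1)$. Finally, $|b|\le M-\sqrt{2iv}$ on $T_{i+1}\setminus T_i$. Adding these bounds gives $\E\|b+Z\|_T\le M+C\sqrt{\log L}$.

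\paragraph{Lower bound.}
Let $S\subset T$ be $h$-separated, and let $x,y\in S$. If $|k(x,y)|>1/L$, then $|k(x,\cdot)|>1/(2L)$ on the part of $\Omega$ within distance $c\eta h$ of $y$. That set has measure at least $c(\eta h)^d$. By the integral condition, each $x$ has at most $CL^2\eta^{-d}$ such points $y$. A greedy choice gives $S'\subset S$ with $|S'|\ge c|S|L^{-2-d/\gamma}$ and all off-diagonal covariances at most $1/L$ in absolute value.

We use Chatterjee's inequality \cite{Cha}. Suppose two Gaussian vectors in $\R^N$ have equal means, and their expected squared increments differ by at most $\epsilon$. Then their expected maxima differ by at most $\sqrt{\epsilon\log N}$. Compare $(|b(x)|\pm Z(x))_{x\in S'}$, with signs matching those of $b$, to $(|b(x)|+\sqrt{v(x)}\,\xi_x)_{x\in S'}$, where the $\xi_x$ are independent standard normal variables. The error is $O(1)$.

The index at which $\xi_x$ is largest is independent of the largest value, and $\E\max_x\xi_x\ge\sqrt{2\log|S'|}-C$. Evaluating the second vector at that index gives
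\[
\E\|b+Z\|_T\ge\min_{x\in S}\big\{|b(x)|+\sqrt{2v(x)\log|S|}\big\}-C\sqrt{\log L}.
\]
Take the supremum over $S$. \qed

\subsection{Proofs of Lemmas \ref{lem:symbol}--\ref{lem:liouville}}\label{sec:lemmas}

\paragraph{Lemma \ref{lem:symbol}.}
Use a smooth cutoff to split $(\kappa^2+|\xi|^2)^\alpha=a_0+a_1$, with $a_0$ supported in $|\xi|\le2$ and $a_1$ supported in $|\xi|\ge1$.

The symbol $a_1$ is bounded in the class $S^{2\alpha}$, uniformly in $\kappa$, and it differs from $\langle\xi\rangle^{2\alpha}$ by a symbol of order $2\alpha-1$. Its kernel decays rapidly away from the origin, and its operator satisfies the sup-norm bound. We have $|\partial^k\phi^{\pm1}|\lesssim\phi^{\pm1}$. The composition theorem \cite[\S18.5]{Hor} then shows that conjugation by $\phi$ changes this operator by one with symbol bounded in $S^{2\alpha-1}_{1,0}$. Such operators have the stated mapping property.

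Decompose $a_0$ into a piece supported in $|\xi|\lesssim\kappa$ and dyadic pieces $|\xi|\asymp r$ with $\kappa\le r\le1$. The kernel of a piece at scale $r$ is $O(r^{d+2\alpha}\langle ry\rangle^{-N})$ for every $N$. So the kernel $k_0$ of $a_0$ is $O(\langle y\rangle^{-d-2\alpha})$, and the same holds for all its derivatives. Separating the cases $\langle y'\rangle\le2\langle y\rangle$ and $\langle y'\rangle>2\langle y\rangle$, we see that $\phi(y)k_0(y-y')/\phi(y')$ and each of its derivatives is bounded by a multiple of
\[
\langle y-y'\rangle^{-d-2\alpha}+\langle y\rangle^{-m}\langle y'\rangle^{m-d-2\alpha}.
\]
The first term is an integrable convolution kernel. The second is Hilbert--Schmidt, because $d/2<m<d/2+2\alpha$. Hence this part is bounded between any two Sobolev spaces. \qed

\paragraph{Lemma \ref{lem:layer}.}
For $\tau\ge1/h$, use $\|w\|_{H^\alpha}\lesssim h^{-t}\|(h^2-\Delta)^{t/2}w\|_{L^2}$. For $\tau<1/h$, cover the layer by balls $O$ of radius $C\tau$ that are centered in $D$ and have bounded overlap. Each satisfies $|O\cap D|\gtrsim|O|$.

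The fractional Bramble--Hilbert lemma \cite{DS} gives a polynomial $\pi$ of degree less than $t$ with $\|w-\pi\|_{L^2(O)}\lesssim\tau^t|w|_{H^t(O)}$. Here $|\cdot|_{H^t(O)}$ is the top-order Sobolev--Slobodeckij seminorm. Since $\|\pi\|_{L^2(O)}\lesssim\|\pi\|_{L^2(O\cap D)}$, we get
\[
\|w\|_{L^2(O)}\lesssim\tau^t|w|_{H^t(O)}+\|w\|_{L^2(O\cap D)} .
\]
Square and sum, using $\sum_O|w|_{H^t(O)}^2\lesssim\|w\|_{\dot H^t}^2$. Finally, $[w]_j$ is bounded by the $L^2$ norm plus the $H^t$ seminorm on a ball of fixed radius about $j$. \qed

\paragraph{Lemma \ref{lem:proj}.}
We start from the identity behind Savar\'e's method. Suppose that $W$ and $W(\cdot+a)$ vanish on an open set, and that $\ip{JW}\psi=\ip\theta\psi$ for all $\psi\in H^\alpha$ vanishing on that set. Translations preserve the $H^\alpha$ norm, so
\begin{equation}\label{eq:savare}
\|\nabla_aW\|_{H^\alpha}^2=-2\ip{JW}{\nabla_aW}=-2\ip\theta{\nabla_aW}.
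\end{equation}

Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\eta_i\}$ on $\R^d$, open cones $\mathcal C_i$ and $r_0>0$ with the following property. If $W$ vanishes on $\Omega$, then so does $(\eta_iW)(\cdot+a)$ for all $a\in\mathcal C_i$ with $|a|\le r_0$. The dilated partition has the same property for $\Omega/\kappa$, and its derivatives are bounded uniformly in $\kappa\le1$. We denote it again by $\{\eta_i\}$.

The function $W_i=\eta_i\Pi w$ satisfies \eqref{eq:savare} with $\theta_i=\eta_iJw+(J\eta_i-\eta_iJ)\Pi w$. The commutator has order $2\alpha-1$, so $\|\theta_i\|_{H^{1/2-\alpha}}\lesssim\|w\|_{H^{\alpha+1/2}}$.

Suppose the first inequality of the lemma holds for some $\delta\in[0,1/2)$. It does for $\delta=0$. Then \eqref{eq:savare} gives
\[
\|\nabla_aW_i\|_{H^\alpha}^2\le2\|\theta_i\|_{H^{1/2-\alpha}}\|\nabla_aW_i\|_{H^{\alpha-1/2}}\lesssim|a|^{1/2+\delta}\|w\|_{H^{\alpha+1/2}}^2 .
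\]
Integrate against $|a|^{-d-2\delta'}da$ over the truncated cone, where $0<\delta'<1/4+\delta/2$. For $|\xi|\ge1$, the corresponding integral of $|e^{ia\cdot\xi}-1|^2$ is at least $c|\xi|^{2\delta'}$. So the first inequality holds for $\delta'$. Finitely many iterations reach any exponent below $1/2$. The second inequality follows by duality, since $\Pi$ is self-adjoint in $H^\alpha$. \qed

\paragraph{Lemma \ref{lem:liouville}.}
Call a function satisfying the hypotheses a \emph{solution of exponent $s$}, for any real $s$. Put $W_R=\phi\,V(R\,\cdot)\in H^\alpha$ and $\phi_R=\phi_{0,R}$.

Any function in $H^\alpha$ that vanishes on an epigraph can be approximated by test functions supported off its closure: translate, truncate and mollify. Hence $\ip{(J+\RR_0)W_R}\psi=0$ for all $\psi\in H^\alpha$ that vanish on $D_\infty/R$. Taking $\psi=W_R$, as in Step 2, gives
\begin{equation}\label{eq:cacc}
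\|W_R\|_{H^\alpha}\lesssim\|W_R\|_{L^2}\lesssim R^s .
\end{equation}

Let $a=(0,\dots,0,1)$, so that $D_\infty+a\subset D_\infty$. Apply \eqref{eq:savare} with the vector $a/R$ and $\theta=-\RR_0W_R\in H^{1-\alpha}$. This gives
\[
\|\nabla_{a/R}W_R\|_{H^\alpha}^2\lesssim R^{-1}\|W_R\|_{H^\alpha}^2\lesssim R^{2s-1}.
\]
The function $\nabla_a(\phi_RV)$ vanishes on $D_\infty$. Undoing the dilation and using Lemma \ref{lem:layer}, we obtain for each fixed $\tau$
\begin{equation}\label{eq:normaldiff}
\|\nabla_a(\phi_RV)\|_{L^2(\dist(\cdot,D_\infty)\le\tau)}\le C_\tau R^{(d-1)/2+s-\alpha}.
\end{equation}
If $s<\nu+1/2$, the exponent is negative. Letting $R\to\infty$ gives $\nabla_aV=0$. Every point enters $D_\infty$ after finitely many shifts by $a$, so $V=0$.

Now let $D_\infty$ be the half-space $\{y_d>0\}$, and let $s<\alpha$. Suppose first that $V$ depends only on $y_d$. Then the left side of \eqref{eq:normaldiff} is at least
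\[
R^{(d-1)/2}\big\{c\,\|\nabla_aV\|_{L^2(-\tau,0)}-O(R^{-1})\big\}.
\]
So again $\nabla_aV=0$, and $V=0$.

For general $V$, let $a'$ be any vector parallel to the boundary. Since $\alpha>1/2$, \eqref{eq:cacc} gives
\[
\|\phi\,(\nabla_{a'}V)(R\,\cdot)\|_{L^2}\lesssim\|\nabla_{a'/R}W_R\|_{L^2}+R^{-1}\|W_R\|_{L^2}\lesssim R^{s-1/2}.
\]
Thus $\nabla_{a'}V$ is a solution of exponent $s-1/2$. A solution of exponent below $-d/2$ is zero, so all tangential differences of $V$ of some order $k$ vanish. The differences of order $k-1$ are then solutions that depend only on $y_d$, and they vanish by the previous paragraph. Downward induction on $k$ gives $V=0$. \qed

\end{document}
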